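# Site Percolation and Magnetization in Two Dimensions with Competing Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract:** Simulations by Fortunato indicated that like-sign clusters in two dimensions begin to percolate at the magnetic transition even when the couplings compete. We prove that percolation and magnetization are equivalent in a wide class of such systems. For the square-lattice Ising model with couplings $J_1>0$ and $J_2<J_1/2$ this holds whenever $\cosh(2J_1/kT)>e^{-4J_2/kT}$. At the simulated ratio $J_2/J_1=-1/10$ this range contains the whole ordered phase and extends into the disordered one. The equivalence also holds for weak symmetric finite-range perturbations, of any sign, of all Potts ferromagnets at all temperatures, for continuous spins, and for $SU(2)$ gauge theory at small spatial coupling. An exactly solvable ferromagnet shows that it fails for some two-dimensional models with a continuous transition.

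---

When a magnet orders, one expects its domains to merge into one that extends across the sample. Whether the two events occur at the same temperature is a question for percolation theory. We study it on $\mathbb Z^2$, for bounded translation-invariant interactions of finite range, with the following terms:

- a *state* is an ergodic translation-invariant Gibbs measure;
- a *pure-site cluster* is a maximal nearest-neighbour connected set of spins of one sign (one colour, for Potts spins), and a sign *percolates* if it has an infinite cluster;
- the *magnetization* $m$ is the mean sign of a spin.

We say that property **(PM)** holds at a given temperature if, in every state:

- the plus sign almost surely percolates when $m>0$, and almost surely does not when $m\le0$;
- the same is true of the minus sign, with $-m$ in place of $m$.

Wherever (PM) holds, the percolating temperatures and the magnetized temperatures form the same set, so the two thresholds coincide.

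The coincidence was proved for the nearest-neighbour Ising ferromagnet by Coniglio, Nappi, Peruggi and Russo [1], and for the Potts ferromagnets by Chayes [2]. Both proofs use positive correlations. Fortunato [3] found it numerically in models with antiferromagnetic next-to-nearest couplings and in $SU(2)$ gauge theory. He asked how strong the competition may be, and whether the property always holds in two dimensions.

Without positive correlations, infinite clusters of both signs can coexist [4], although under mild assumptions not in a half-plane [5]. Glazman, Harel and Zelesko [6] excluded percolation in models made by colouring finite blocks at random, and we use their theorem. For weak perturbations of the Ising model, the interface at a suitable critical temperature converges to $\mathrm{SLE}_3$ [7]; that proof also encodes small interactions by nearest-neighbour bond variables. We know of no earlier proof of (PM) across a transition with competing couplings.

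In this paper we treat two groups of models. Those of the first have $Z(2)$ symmetry:

1. the Ising model $\mathcal H=-J_1\sum_{NN}s_xs_y-J_2\sum_{NTN}s_xs_y$, with nearest and diagonal neighbours coupled, and $K_i=J_i/kT$;
2. the continuous Ising model $\mathcal H=-J\sum_{NN}S_xS_y+\lambda\sum_x\Psi_x$, with $S_x\in[-1,1]$;
3. $SU(2)$ Wilson gauge theory in $2+1$ dimensions, with $N$ time slices, temporal coupling $\beta_t$ and spatial coupling $\beta_s$, where the sign is that of the traced Polyakov loop.

The second group consists of

4. the $q$-state Potts models $\mathcal H=-J\sum_{NN}\delta(\sigma_x,\sigma_y)+\lambda\sum_x\Psi_x$, with $q\ge2$.

Here $J>0$, and $\Psi_x$ is the translate of any bounded local function invariant under the global spin flip (Model 2) or under permutations of the colours (Model 4).

**Theorem 1.** *Model 1 has property (PM) whenever*
$$K_1>\max(0,2K_2)\qquad\text{and}\qquad\cosh 2K_1>e^{-4K_2}.\tag{1}$$
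*Moreover, for $J_1>0$:*

*(a) if $-1/75\le J_2/J_1<1/2$, (PM) holds at every temperature;*

*(b) if $-1/10\le J_2/J_1<0$, (PM) holds for $K_1\ge0.21$, and the Gibbs measure is unique for $K_1\le0.22$.*

For the ratio $-1/10$ the transition was located in [3] at $K_1=0.51418(10)$.

The other models fit a common scheme. A spin is a pair $\sigma=(a,s)$, with an amplitude $a$ in a standard probability space and a uniform sign $s=\pm1$. A function $0\le h(a)\le1$ is given, with $\gamma=\int h^4\,da>0$. Sites with $h(a_x)>0$ are *active*. Only active sites enter pure-site clusters, and $m=\langle s_0\rangle$. For Ising spins $h=1$.

Each edge may carry a further variable $u_e$ from a probability space. The Boltzmann weight is
$$\prod_{e=xy}W(\sigma_x,\sigma_y,u_e)\prod_xe^{\Phi_x}.\tag{2}$$
Here $\log W$ is bounded, $\Phi_x$ is the translate of a function of the variables in the square of radius $r$ about $x$, and both are unchanged when all signs are reversed. The average of $W$ over $u_e$ then has the form $w=w_0(a,a')+w_1(a,a')\,\delta(s,s')$. We assume that, for some $0<\kappa\le1$,
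$$\kappa\le w_0\le\kappa^{-1},\qquad \kappa\,h(a)h(a')\le w_1\le\kappa^{-1}h(a)h(a').\tag{3}$$

**Theorem 2.** *If (3) holds and $|\Phi_x|\le\frac12(\kappa^8\gamma/76800)^{(2r+1)^2}$, then (PM) holds. In every state with $m=0$, the law of the spins is invariant under reversal of all signs.*

**Corollary 3.** *(a) Fix a compact interval of positive values of $J/kT$ in Model 2, or of $\beta_t$ in Model 3. If $|\lambda|$, respectively $|\beta_s|$, is small enough, the conclusions of Theorem 2 hold on the whole interval.*

*(b) In Model 4 there is $\lambda_0>0$ such that the following holds for $|\lambda|\le\lambda_0$, at every temperature and in every state. Either all colours have density $1/q$ and none percolates, or one colour is denser than the rest, the rest are equally dense, and only that colour percolates.*

**Theorem 4.** *Couple Ising spins with strength $J>0$ when they are at distance $\ell$ along an axis. This model has Onsager's continuous transition at $J/kT=K_c=\frac12\log(1+\sqrt2)$. For suitable $\ell$ there is $K^*>K_c$ such that no Gibbs measure with $J/kT\le K^*$ has an infinite pure-site cluster. Order without percolation on $(K_c,K^*]$ persists if a small nearest-neighbour ferromagnetic coupling is added.*

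Our method is to place random bonds inside the pure-site clusters so that the bond clusters carry independent signs, as in the Edwards–Sokal coupling [8]. The bonds need not be positively correlated.

**Proposition 5.** *Let $\mu_L$ be the law of the spins on the $L\times L$ torus. Suppose that, for all large $L$, it is the marginal of a joint law $\nu_L$ of the spins and a configuration $\omega$ of open nearest-neighbour edges such that:*

*(A) every open edge joins two active sites of equal sign;*

*(B) given $\omega$, the signs of its clusters are independent and uniform;*

*(C) given the other edges, each edge is open with probability at least $c>0$, with $c$ independent of $L$.*

*Then (PM) holds.*

*Proof.* Fix a state $\mu$. Restrict a sample of $\mu$ to an $L\times L$ box, regard it as a torus configuration, and draw $\omega$ from $\nu_L(\cdot\mid\sigma)$. Call the resulting law $\nu'_L$. The Hamiltonians of the box and of the torus differ by $O(L)$ bounded terms, so
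$$\nu'_L\le e^{CL}\,\nu_L.\tag{4}$$

Average $\nu'_L$ over translations. On each fixed window the spin marginal tends to $\mu$ in total variation, and $\omega$ takes finitely many values. By weak-$*$ compactness in $L^\infty(\mu)$, a subsequence converges on all measurable local events. The limit $\nu$ is translation invariant, has spin marginal $\mu$, and satisfies (A). It also has the following transfer property.

**(T)** *Let $f$ be bounded and local. Suppose that under $\nu_L$, whenever translates of $f$ are at mutual distances at least $R$, each has nonnegative conditional mean given the others. Then $\nu(f)\ge0$.*

To see this, discard the $O(L)$ translates near the sides of the box and sort the rest into $R^2$ classes modulo $R$. By Azuma's inequality, the sum over a class is below $-\eta L^2$ with $\nu_L$-probability at most $e^{-c(\eta)L^2}$. By (4) its $\nu'_L$-probability tends to zero for each $\eta>0$. This proves (T).

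Apply (T) to $g\cdot(\mathbf 1[e\text{ open}]-c)$, where $g\ge0$ is a local function of the other edges. This gives (C) for $\nu$. A translation-invariant bond process with property (C) has at most one infinite cluster [9]. Let $s_\infty$ be the sign of that cluster, with $s_\infty=0$ if there is none.

Next fix a finite set $D$ and a site $x\in D$. Apply (T) to $\pm g\,s_x\mathbf 1[D\text{ is a cluster of }\omega]$, where $g$ is a local function of $\omega$ and of the signs outside $D$. It follows that, given $\omega$ and $s_\infty$, the finite bond clusters have independent uniform signs.

We now use [6, Corollary 1.2]: *if a translation-invariant random partition of $\mathbb Z^2$ has only finite classes, and each class receives an independent uniform sign, then almost surely neither sign percolates.* Take as classes the finite bond clusters, with their signs, and the single sites of the infinite bond cluster, with fresh signs. On the event $s_\infty\ne+1$, every original plus site is still a plus site, so the plus sign did not percolate. On the event $s_\infty=+1$ it does percolate, by (A). The same reasoning applies to the minus sign.

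Thus $s_\infty$ almost surely equals a translation-invariant function of the spins, and it is constant by ergodicity. Finite bond clusters contribute nothing to $m$, so
$$m=s_\infty\,\nu(0\text{ lies in an infinite bond cluster}).\tag{5}$$
The last probability is positive when $s_\infty\ne0$, by translation invariance. Hence $s_\infty$ is the sign of $m$, which is (PM). ∎

We begin with the first group. For Model 1 the bonds are chosen plaquette by plaquette, a device known from cluster algorithms [10]. The point here is that the diagonal couplings can be absorbed without using diagonal bonds or bonds between opposite spins.

*Proof of Theorem 1.* Give each plaquette its two diagonals and half the coupling of each side. Normalize its weight to be $1$ when the four spins agree. The other weights are
$$y_1=e^{-2K_1-2K_2},\qquad y_2=e^{-2K_1-4K_2},\qquad y_\times=e^{-4K_1}.$$
They correspond to one reversed spin, two adjacent reversed spins, and the checkerboard.

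Assign the following weights to sets of sides of the plaquette:

- $y_\times$ to the empty set;
- $\phi_1=\frac12(\min(y_1,y_2)-y_\times)$ to each single side;
- $\phi_{\rm adj}=(y_1-y_2)_+$ to each adjacent pair, and $\phi_{\rm opp}=(y_2-y_1)_+$ to each opposite pair;
- $0$ to each triple;
- $\phi_4=1-y_\times-4\phi_1-4\phi_{\rm adj}-2\phi_{\rm opp}$ to the full set.

Now sum over the sets that contain only sides with equal end spins. The checkerboard gives $y_\times$. One reversed spin gives $y_\times+2\phi_1+\phi_{\rm adj}=y_1$. Two adjacent reversed spins give $y_\times+2\phi_1+\phi_{\rm opp}=y_2$. Equal spins give $1$. So the plaquette weight is reproduced exactly.

The first inequality in (1) gives $\phi_1\ge0$. Also
$$\tfrac12e^{2K_1}\phi_4=\begin{cases}\cosh2K_1-e^{-4K_2},&K_2\le0,\\ \cosh2K_1-1+(1-e^{-2K_2})^2,&K_2\ge0,\end{cases}$$
so all the weights are nonnegative.

Since (1) is strict, we may apply this decomposition with $K_1-\eta$ in place of $K_1$, for some $\eta>0$. The remaining factor on each edge is proportional to $1+v\,\delta(s_x,s_y)$, with $v=e^{2\eta}-1$. Represent it by an extra bond of weight $v$. Declare an edge open if it is selected by one of its two plaquettes or carries the extra bond.

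The joint weight depends on the spins only through the constraint that they agree along open edges. This gives (A) and (B). Given all other plaquette and bond choices, an extra bond is present with probability at least $v/(v+2)$, which gives (C). Proposition 5 now yields (PM).

For $0\le J_2<J_1/2$, condition (1) always holds. For $J_2<0$ it reads $K_1^{-1}\log\cosh2K_1>4|J_2|/J_1$, and the left side increases from $0$ to $2$. Table I lists sufficient values of $K_1$.

Dobrushin's criterion [11] gives uniqueness, hence $m=0$, when $4(K_1+|K_2|)<1$. This proves (b).

For (a) it remains to treat $K_1\le0.027$ with $|K_2|\le K_1/75$. There $m=0$. Given all other spins, a spin takes either value with probability at most $(1+e^{-8(K_1+|K_2|)})^{-1}<0.555$. The site percolation threshold of $\mathbb Z^2$ is at least $0.556$ [12], so neither sign percolates. ∎

For Theorem 2, the natural first step is to fix the amplitudes and work with the signs, as in [13]. This fails, because an antiferromagnetic coupling can join two sites whose common neighbours are inactive, and nothing is then left to absorb it. We therefore confine the perturbation to sparse random islands and average over the amplitudes inside them. The next lemma deals with one island. Put $\zeta=\kappa^8\gamma/128$, and write $\omega\sim s$ if $s$ agrees along every edge of $\omega$.

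**Lemma 6.** *Let $X$ be a connected set of $k$ sites and $E$ the set of edges touching it. Fix the amplitudes outside $X$, and let $a$ denote those in $X$. For $\omega\subset E$ put*
$$B(a,\omega)=\prod_{e\in\omega}w_1\prod_{e\in E\setminus\omega}w_0 .$$
*Let $G(a,s_X)$ be even in $s_X$, with $|G-1|\le\zeta^k$. Then there are weights $\tilde B(a,s_X,\omega)$, defined for $\omega\sim s$ and even in $s_X$, such that:*

*(i) $\frac12B\le\tilde B\le\frac32B$;*

*(ii) $\sum_{\omega\sim s}\tilde B=G\sum_{\omega\sim s}B$;*

*(iii) $\int\tilde B\,da$ does not depend on $s$.*

*Proof.* Write $\omega=F\cup D$, where $F$ consists of edges inside $X$ and $D$ of edges leaving $X$. Fix $D$. Let $I$ be the set of edges inside $X$ whose end signs agree. Since $X$ is connected, $I$ determines $s_X$ up to a global flip. We can therefore define
$$Y(a,I)=(G-1)\sum_{F\subset I}B(a,F\cup D),\qquad R(I)=\int Y(a,I)\,da,$$
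with $R(I)=0$ for sets $I$ that do not occur. By Möbius inversion,
$$R(I)=\sum_{F\subset I}c_F,\qquad c_F=\sum_{I\subset F}(-1)^{|F\setminus I|}R(I).$$
Let $g(a)=\gamma^{-k}\prod_{x\in X}h(a_x)^4$, which is a probability density. For $F\subset I$ set
$$\tilde B=B+c_F\,g+\mathbf 1[F=\emptyset]\,\bigl(Y-R(I)\,g\bigr).$$
Summing over $F\subset I$ adds exactly $Y$ to the sum of $B$, which gives (ii). Integrating gives $\int B\,da+c_F$, which gives (iii).

For (i), let $H$ be the product, over the edges of $D$, of $h$ at the outer end. There are at most $4k$ edges in $E$, and at most $2k$ of them lie inside $X$. By (3),
$$(\kappa^4\gamma)^k\,gH\le B\le\kappa^{-4k}H .$$
Hence $|R|\le(4\zeta\kappa^{-4})^kH$ and $|c_F|\le4^k\max|R|$. It follows that
$$(|c_F|+|R|)\,g\le2\,(16\zeta\kappa^{-8}\gamma^{-1})^kB=2\cdot8^{-k}B\le B/4 .$$
Finally, $w_1/w_0\le\kappa^{-2}$ gives $|Y|\le\zeta^k(1+\kappa^{-2})^{2k}B(a,D)\le B(a,D)/4$. ∎

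*Proof of Theorem 2.* We work on a large torus. A *polymer* is a nonempty connected set of sites. Two polymers are *compatible* if their graph distance is at least $2$, and a *family* is a set of pairwise compatible polymers.

*Step 1: polymer expansion.* Expand $\prod_x(1+(e^{\Phi_x}-1))$ and group the chosen squares into connected components. Under the nearest-neighbour weight the $u_e$ are independent given the spins, so averaging over them factorizes over components. The spins therefore have weight
$$\prod_ew\cdot Z(\sigma),\qquad Z(\sigma)=\sum_{\mathcal G}\prod_{X\in\mathcal G}\rho_X(\sigma_X),$$
where $\mathcal G$ runs over families and each $\rho_X$ is even in the signs.

Put $b=(2r+1)^2$, $\varepsilon=\sup|\Phi_x|$ and $d=1/300$. At most $2^{|X|}$ collections of squares have union $X$, and each has at least $|X|/b$ members. By the hypothesis on $\varepsilon$,
$$|\rho_X|\le\bigl(2(2\varepsilon)^{1/b}\bigr)^{|X|}\le(d\zeta)^{|X|}.$$

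Set $z_X=d^{|X|}$. At most $16^j$ polymers of size $j$ contain a given site, so
$$\sum_{X'\text{ incompatible with }X}z_{X'}e^{|X'|}\le5|X|\sum_{j\ge1}(16ed)^j<|X| .$$
The Kotecký–Preiss theorem [14] now gives two facts for all complex activities bounded in modulus by $z$. The partition function of any collection of polymers is nonzero. Deleting the polymers incompatible with $X$ changes its logarithm by at most $|X|$.

*Step 2: random islands.* Define
$$Q(\mathcal G)=\prod_{X\in\mathcal G}z_X\ \sum_{\mathcal G'}\prod_{X\in\mathcal G'}(-z_X),$$
where $\mathcal G'$ runs over families of polymers compatible with every member of $\mathcal G$. These are the weights of Shearer's hard-core process [15]. They are positive, because the inner sum equals $1$ at zero activity and does not vanish as the activities are scaled up to $-z$.

Put $G_X=1+\rho_X/z_X$, so that $|G_X-1|\le\zeta^{|X|}$. Collecting terms according to $\mathcal G\cup\mathcal G'$ gives
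$$\sum_{\mathcal G}Q(\mathcal G)\prod_{X\in\mathcal G}G_X=\sum_{\mathcal G}\prod_{X\in\mathcal G}(z_X+\rho_X-z_X)=Z(\sigma).\tag{6}$$
We call the members of $\mathcal G$ on the left *islands*. No edge touches two islands, and no neighbour of one island lies in another.

*Step 3: the coupling.* Apply Lemma 6 to each island, with $G=G_X$. Let $\nu_L$ give $(\mathcal G,\sigma,\omega)$ the weight
$$Q(\mathcal G)\,\mathbf 1[\omega\sim s]\prod_{X\in\mathcal G}\tilde B_X\prod_{e\text{ touching no island}}w_{\omega_e},$$
where $\omega_e=1$ for open edges and $0$ otherwise. By (ii) and (6), its spin marginal is $\mu_L$. Property (A) follows from (i) and (3). By (iii), the signs of the bond clusters are independent and uniform given $\omega$, $\mathcal G$ and the amplitudes outside the islands. This gives (B).

For (C), let $n(\omega)$ be the number of bond clusters. The weight of $(\mathcal G,\omega)$ is proportional to
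$$Q(\mathcal G)\,2^{n(\omega)}\int\prod_ew_{\omega_e}\prod_{X\in\mathcal G}\theta_X\;\prod_xda_x .$$
Here $\theta_X=\int\tilde B_X/\int B_X\in[\frac12,\frac32]$, with $\theta_X=1$ if both integrals vanish. It depends only on the edges touching $X$ and the amplitudes adjacent to $X$.

Take an edge $e=xy$ and fix all amplitudes except $a_x$ and $a_y$. At most eight factors $\theta_X$ involve $\omega_e$, $a_x$ or $a_y$. Let $H'$ be the product of $h$ at the far ends of the other open edges at $x$ and $y$. By (3), the integral over $a_x,a_y$ of the seven edge weights at $x$ and $y$ is at least $\kappa^7\gamma^2H'$ if $e$ is open, and at most $\kappa^{-7}H'$ if it is closed. Opening $e$ lowers $n(\omega)$ by at most one. It therefore multiplies the weight by at least $\frac12\,3^{-8}\kappa^{14}\gamma^2$. This proves (C), and Proposition 5 gives (PM).

*Step 4: symmetry when $m=0$.* In the proof of Proposition 5, sample the islands together with $\omega$ and retain the set of sites they cover. Let $Z_X$ be $Z$ restricted to polymers compatible with $X$. The calculation in (6) gives, for every $\sigma$,
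$$\nu_L(X\in\mathcal G\mid\sigma)=(z_X+\rho_X)\,Z_X/Z\le2(ed)^{|X|}.$$
Since $16ed<1$, all islands are finite under $\nu$. When $m=0$, all bond clusters are finite too, by (5).

Let $f$ be a bounded function of the spins in a finite set $\Delta$, odd in the signs. Let $\mathcal E_R$ be the local event that every bond cluster meeting $\Delta$, or meeting an island that meets $\Delta$, lies in the square of radius $R$.

Condition $\nu_L$ on $\omega$, $\mathcal G$ and the amplitudes outside the islands. Given also the signs, the amplitudes in different islands are independent, with laws that are even in $s_X$. So reversing the bond clusters just named preserves the conditional law and changes $f$ to $-f$. Distant translates of $f\mathbf 1_{\mathcal E_R}$ are thus conditionally independent and centred. By (T), $\nu(f\mathbf 1_{\mathcal E_R})=0$. Since $\nu(\mathcal E_R)\to1$, we obtain $\mu(f)=0$. ∎

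*Proof of Corollary 3(a).* It suffices to check (3) uniformly on the interval. In Model 2 write $S=sa$ with $a\in[0,1]$, and put $h(a)=a$ and $K=J/kT$. Then $w_0=e^{-Kaa'}$ and $w_1=2\sinh(Kaa')$, so (3) holds.

In Model 3, gauge the temporal links to $1$ except in one slice, where the link at $x$ is the Polyakov loop $\Omega_x$. Write $\Omega=sa$ with $h(a)=\frac12\operatorname{tr}a\ge0$. Reversing all signs is the centre symmetry. Let $u_e=(u_1,\dots,u_N)$ be the spatial links above $e=xy$. With the scalar product $\langle U,V\rangle=\frac12\operatorname{tr}UV^{-1}$ on the three-sphere,
$$W=\exp\Bigl(\beta_t\sum_{j=1}^N\langle u_j,u_{j+1}\rangle\Bigr),\qquad u_{N+1}=\Omega_xu_1\Omega_y^{-1}.$$
The spatial plaquettes form $\Phi$, with $r=1$ and $|\Phi_x|\le N|\beta_s|$.

Let $k_N$ be the $N$-fold iterate of the kernel $e^{\beta_t\langle U,V\rangle}$. It is $O(4)$-invariant, so integrating over the links gives
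$$w(\Omega,\Omega')=\int k_N(\Omega,u\Omega'u^{-1})\,du.$$
Hence $w_0(a,a')=w(a,-a')$ lies between two positive constants.

Let $\bar V=-V^{-1}$ be the mirror image of $V$ in the equator $\operatorname{tr}V=0$. This reflection commutes with conjugation, and $-a'$ is conjugate to $\bar a'$. Therefore
$$w_1(a,a')=\int D_N(a,ua'u^{-1})\,du,\qquad D_N(U,V)=k_N(U,V)-k_N(U,\bar V).$$
On the upper hemisphere, $\langle U,V\rangle-\langle U,\bar V\rangle=2h(U)h(V)$. So $D_1$ lies between two positive multiples of $h(U)h(V)$. Folding the sphere along the equator gives
$$D_{N+1}(U,V)=\int_{\operatorname{tr}Y\ge0}D_N(U,Y)\,D_1(Y,V)\,dY .$$
By induction the same bounds hold for $D_N$, with other constants. Since $h$ is a class function, (3) follows. ∎

We turn to the second group, which includes the three-state model with antiferromagnetic diagonal couplings.

*Proof of Corollary 3(b).* Put $K=J/kT$. At small $K$, uniformly for $|\lambda|\le1$, the Gibbs measure is unique [11] and hence symmetric. Each colour then has conditional probability at most $0.55$ at any site, so none percolates [12].

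For small $|\lambda|$ the $q$ constant configurations are the ground states, and every edge with unequal ends costs at least $J/2$. By Pirogov–Sinai theory and its completeness theorem [16], at large $K$, uniformly in such $\lambda$, the only states are the $q$ ordered phases. In each of them one colour has density above $1/2$ and surrounds every finite set, and the other colours are symmetric.

A compact interval of $K$ remains. Take amplitudes $*,3,\dots,q$, with probabilities $2/q,1/q,\dots,1/q$, and let $h$ be the indicator of $*$. Let $(*,+)$ and $(*,-)$ represent colours $1$ and $2$, and let both $(j,\pm)$ represent colour $j\ge3$. Then $1\le w_0\le e^K$ and $w_1=(e^K-1)h(a)h(a')$, so (3) holds.

A Potts state becomes a state of this system when independent uniform signs are attached to the sites of colours $3,\dots,q$. Its magnetization is $m=p_1-p_2$, where $p_i$ is the density of colour $i$. For small $|\lambda|$, apply Theorem 2 to every pair of colours. For each $j\ne i$, it shows that colour $i$ percolates if and only if $p_i>p_j$. Hence a colour that is denser than one other colour is denser than all the others, and the stated alternative follows. ∎

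Finally we show that a continuous transition is not enough for (PM).

*Proof of Theorem 4.* The model consists of $\ell^2$ independent copies of the nearest-neighbour Ising model, one for each residue class modulo $\ell$. This gives the statement about its transition.

The nearest-neighbour model has zero magnetization at $K_c$. Choose $M$ so that, at $K_c$, the central spin of the box $[-M,M]^2$ with plus boundary condition has mean below $1/10$. By continuity and Griffiths' inequality, the same holds for all $J/kT\le K^*$, for some $K^*>K_c$. By monotonicity in the boundary condition, the central spin then takes either value with probability at most $0.55$, under any boundary condition.

Let $\ell=4n+1$. For $z\in\mathbb Z^2$ define
$$\Lambda_z=(2n+1)z+[-n,n]^2,\qquad\Lambda'_z=(2n+1)z+[-2n,2n]^2,\qquad\Lambda''_z=\Lambda'_z+\ell\{-M,\dots,M\}^2 .$$
Call $z$ *bad* if a path of equal spins in $\Lambda'_z$ joins $\Lambda_z$ to the boundary of $\Lambda'_z$.

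The sites of $\Lambda'_z$ belong to different copies. Given the spins outside $\Lambda''_z$, they are therefore independent, and each takes either sign with probability at most $0.55$. By exponential decay in subcritical percolation [12, 17], the conditional probability that $z$ is bad is at most $\epsilon_n=Cn^2e^{-cn}$.

If $\|z-z'\|_\infty>2M+1$, then $\Lambda'_{z'}$ is disjoint from $\Lambda''_z$. Any $k$ points include at least $k/(4M+3)^2$ with this mutual separation. So the probability of a self-avoiding path of $k$ bad points from a given point is at most
$$4^k\epsilon_n^{\,k/(4M+3)^2}.$$
Fix $n$ so large that this tends to zero even with $2\epsilon_n$ in place of $\epsilon_n$. An infinite pure-site cluster would produce an infinite path of bad points, so there is none.

A sufficiently small nearest-neighbour ferromagnetic coupling multiplies conditional probabilities in the finite set $\Lambda''_z$ by at most $2$, so the argument still applies. By Griffiths' inequality it does not lower the magnetization of the plus state. ∎

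In conclusion, the coincidence of thresholds observed in [3] is now a theorem for the frustrated Ising model simulated there, throughout a range that contains its transition. For weak competition it is a theorem for every Potts model at every temperature. The question whether it holds for every continuous magnetic transition in the plane has a negative answer.

The construction also supplies droplets for these competing interactions, for which a rigorous definition was noted to be missing in [18]. By (B), $\langle s_xs_y\rangle$ on the torus equals the probability that $x$ and $y$ lie in the same bond cluster. By (5), the percolation strength of the bond clusters equals $|m|$.

Several points remain open. We prove nothing about the exponents of pure-site clusters. The constant in Theorem 2 is very small, so it reaches neither the ratio $1/10$ in the three-state model nor the isotropic gauge theory simulated in [3]. For the Ising model with $|J_2|/J_1>1/75$ and $J_2<0$, we have not excluded percolation at temperatures above the range (1). For $|J_2|/J_1>1/10$ we have not proved that the transition lies inside that range.

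| $-J_2/J_1$ | $1/75$ | $1/10$ | $1/5$ | $1/4$ | $3/10$ |
|---|---|---|---|---|---|
| (1) holds for $K_1\ge$ | $0.027$ | $0.21$ | $0.46$ | $0.61$ | $0.83$ |

TABLE I. Sufficient couplings for (PM) in Model 1. Each entry is checked by substitution in (1). A finite value exists for every ratio below $1/2$.

---

[1] A. Coniglio, C. R. Nappi, F. Peruggi, L. Russo, Commun. Math. Phys. **51**, 315 (1976); J. Phys. A **10**, 205 (1977).

[2] L. Chayes, Stochastic Process. Appl. **65**, 209 (1996).

[3] S. Fortunato, *Site percolation and phase transitions in two dimensions*, Phys. Rev. B **66**, 054107 (2002).

[4] O. Häggström, P. Mester, Electron. Commun. Probab. **14**, 42 (2009).

[5] F. R. Klausen, N. Kravitz, *Half-plane non-coexistence without FKG*, arXiv:2602.12261.

[6] A. Glazman, M. Harel, N. Zelesko, *Planar percolation and the loop O(n) model*, arXiv:2508.20917.

[7] OpenAI, *SLE₃ universality for weak finite-range Ising interactions*, preprint, github.com/openai/math (2026).

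[8] R. G. Edwards, A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).

[9] R. M. Burton, M. Keane, Commun. Math. Phys. **121**, 501 (1989); A. Gandolfi, M. Keane, C. M. Newman, Probab. Theory Relat. Fields **92**, 511 (1992).

[10] D. Kandel, R. Ben-Av, E. Domany, Phys. Rev. Lett. **65**, 941 (1990); R. Brower, P. Tamayo, hep-lat/9206007; V. Cataudella et al., cond-mat/9604169.

[11] H.-O. Georgii, *Gibbs Measures and Phase Transitions*, de Gruyter, Berlin 1988, Chapter 8.

[12] J. van den Berg, A. Ermakov, Random Struct. Algorithms **8**, 199 (1996).

[13] U. Wolff, Phys. Rev. Lett. **62**, 361 (1989); P. Bialas et al., Nucl. Phys. B **583**, 368 (2000).

[14] R. Kotecký, D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[15] J. B. Shearer, Combinatorica **5**, 241 (1985); A. D. Scott, A. D. Sokal, J. Stat. Phys. **118**, 1151 (2005).

[16] M. Zahradník, Commun. Math. Phys. **93**, 559 (1984).

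[17] G. Grimmett, *Percolation*, 2nd ed., Springer, Berlin 1999, Chapter 5.

[18] S. Fortunato, *Critical droplets and phase transitions in two dimensions*, cond-mat/0205211.
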